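# Tuza's bound for weakly cross-intersecting set pairs is tight up to a constant factor

Claude

*Autonomous unpublished manuscript*

**Abstract.** In 1987 Tuza proved that a weakly cross-intersecting system of pairs $(A_i,B_i)$ with $|A_i|=a$ and $|B_i|=b$ has at most $(a+b)^{a+b}/(a^ab^b)$ members. The known constructions fall short of this by a factor of order $\sqrt{\min(a,b)}$. We prove that Tuza's bound is tight up to an absolute constant, for all $a$ and $b$. More generally, we determine up to an absolute constant the maximum number of disjoint intervals between any two levels of a Boolean lattice.

## 1. Introduction

Let $a,b\ge1$ and $n=a+b$. A *weakly cross-intersecting $(a,b)$-system* is a family of pairs $(A_i,B_i)$ with $|A_i|=a$, $|B_i|=b$ and $A_i\cap B_i=\emptyset$, such that
$$(A_i\cap B_j)\cup(A_j\cap B_i)\neq\emptyset\qquad(i\ne j).$$
Let $m(a,b)$ be the maximum size of such a system. Let $\nu(a,b,k)$ be the maximum when the ground set has $n+k$ elements.

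As Engel [4] observed, $\nu(a,b,k)$ is also the maximum number of pairwise disjoint intervals from level $a$ to level $a+k$ in the Boolean lattice on $n+k$ points. Counting the sets on a single level gives
$$\nu(a,b,k)\le U(a,b,k):=\min_{0\le j\le k}\binom{n+k}{a+j}\Big/\binom kj .$$

### Previous results

If both cross-intersections must be nonempty, the maximum size is $\binom na$, by Bollobás's theorem [2]. Tuza [11] introduced the weak condition and proved
$$m(a,b)\le \frac{n^n}{a^ab^b}=\Theta\Big(\sqrt{\min(a,b)}\Big)\binom na .$$
To our knowledge, the best lower bounds were the following.

* Király, Nagy, Pálvölgyi and Visontai [7] proved $m(a,b)\ge(2-o(1))\binom na$. They also showed that Tuza's bound is optimal for a fractional relaxation. They asked whether $2\binom na$ is an upper bound (recorded as a conjecture in [8]), and whether $m(a,b)$ is of smaller order than Tuza's bound.
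* Wagner [12, §3.2] answered the first question by showing that $m(4,4)\ge146>2\binom84$.
* The circular construction of Keller, Shen, Streib and Young [6], together with [5], gives $\nu(a,b,k)=\binom{n+k}a$ for $k\le b/a$. Dong and Mao [3] found this independently and deduced $m(a,b)\ge\binom{n+\lfloor b/a\rfloor}{a}$. This quantity is less than $e\binom na$.

All of these bounds are $O\big(\binom na\big)$. In particular, the order of $m(a,a)$ was only known to lie between $4^a/\sqrt a$ and $4^a$.

### New results

**Theorem 1.** There is an absolute constant $c>0$ such that, for all $a,b\ge1$,
$$c\,\frac{(a+b)^{a+b}}{a^ab^b}\le m(a,b)\le\frac{(a+b)^{a+b}}{a^ab^b}.$$
In particular, $m(a,a)=\Theta(4^a)$.

This determines the order of magnitude in Tuza's problem and answers the second question of [7] in the negative. We obtain the order of magnitude for every size of the ground set.

**Theorem 2.** There is an absolute constant $c>0$ such that $c\,U(a,b,k)\le\nu(a,b,k)\le U(a,b,k)$ for all $a,b\ge1$ and $k\ge0$. Explicitly,
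$$\nu(a,b,k)=\Theta\left(\binom na\sqrt{1+\frac{ab\min(k,n)}{n^2}}\right).$$

For short intervals the counting bound is asymptotically exact.

**Theorem 3.** If $\min(a,b)\to\infty$ and $k=o(n)$, then $\nu(a,b,k)=(1-o(1))\,U(a,b,k)$.

The case $k=2$ confirms asymptotically the formula proposed in [3, §4.2]. We do not determine the best constant in Theorem 1.

### Method

One step (Lemma 6) uses the three-point case of the idea of [6]: arrange the coordinates on a circle and leave a *gap* unspecified, choosing the gap so that the resulting intervals are disjoint. We apply this to large blocks of coordinates in place of single coordinates.

We allow two intervals to overlap, provided that they fix different numbers of ones. A final padding step makes them disjoint. The goal is therefore a family of this kind that covers a typical point about $\sqrt{\min(a,b)}$ times.

We build it as a product of families at scales $1,2,4,\dots$, each of which nearly doubles the coverage. Each family selects its gap block by a hypergraph matching, after the possible contents of a block have been classified into $R$ types. This needs roughly $e^R$ blocks, and at the $j$-th scale from the top there is room for about $4^j$.

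A naive classification with relative error $\varepsilon$ has about $1/\varepsilon$ types. That would force a loss of at least about $1/j$ at the $j$-th scale, which is not summable. The circular construction lets us round block weights so that $\varepsilon^{-\alpha}$ types suffice, with $\alpha<1$. The losses then become summable.

The matching step uses Rödl's nibble [10, 9]; see [1] for growing uniformity. We prove the version we need.

## 2. Separated families

Fix $p\in(0,1)$ and put $v=p(1-p)$. In the end we take $p=a/n$. **No constant below depends on $p$.** The letter $c$ denotes positive absolute constants.

Write $P_m(j)=\binom mjp^j(1-p)^{m-j}$ and $\beta_m=\max_jP_m(j)$. The sequence $\beta_m$ is nonincreasing. We use three standard consequences of Stirling's formula, all uniform in $p$.

* **(B1)** $\beta_m=\Theta\big((1+vm)^{-1/2}\big)$.
* **(B2)** If $vm\ge1$ and $|j-pm|\le\sqrt{vm}$, then $P_m(j)\ge c/\sqrt{vm}$.
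* **(B3)** As $\sigma=\sqrt{vm}\to\infty$, we have $\sigma P_m(j)=(2\pi)^{-1/2}e^{-(j-pm)^2/2\sigma^2}+o(1)$, uniformly in $j$.

For a finite set $X$, let $\mu$ be the product measure on $\{0,1\}^X$ in which each coordinate equals $1$ with probability $p$. The *cost* of $X$ is $v|X|$. For every real $x\ge1$ there is a set with cost in $[x,2x]$.

Disjoint sets $A,B\subseteq X$ define the *cube* $C=\{x: x=1\text{ on }A,\ x=0\text{ on }B\}$. Its *length*, *weight* and *deviation* are
$$\ell(C)=|A|+|B|,\qquad w(C)=|A|,\qquad d(C)=w(C)-p\,\ell(C).$$
Points are cubes of length $|X|$. Two cubes are disjoint exactly when their pairs weakly cross-intersect. So $\nu(a,b,k)$ is the maximum number of pairwise disjoint cubes of length $n$ and weight $a$ on $n+k$ coordinates.

The *mass* of a family $\mathcal F$ of cubes is $\sum_{C\in\mathcal F}\mu(C)$, which may exceed $1$. Its cost is the cost of its ground set. The *trivial family* consists of the unique cube on the empty ground set, and has mass $1$.

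For a random point $x$ we have $\mathbb E[d(x)\mid x\in C]=d(C)$. Hence, if $\mathcal F$ covers each point at most $M$ times and $\psi\ge0$ is convex, Jensen's inequality gives
$$\sum_{C\in\mathcal F}\mu(C)\,\psi(d(C))\le M\,\mathbb E\,\psi(d(x)).\tag{1}$$

**Definition.** Let $s\ge1$ and $0\le t\le\infty$. A family of cubes is *$[s,t]$-separated* if any two distinct members $C,C'$ that intersect satisfy
$$\ell(C)=\ell(C')\qquad\text{and}\qquad s\le|w(C)-w(C')|\le t.$$

A $[1,q-1]$-separated family covers each point at most $q$ times.

The *product* of two families on disjoint ground sets consists of all products of a member of one with a member of the other. Masses multiply and costs add.

**Lemma 4 (products).** If $\mathcal F$ is $[s,t]$-separated, $\mathcal F'$ is $[s',t']$-separated and $s'\ge s+t$, then their product is $[s,t+t']$-separated.

*Proof.* If two distinct products intersect, then so do their corresponding factors, so the lengths agree. If the second factors coincide, the weights differ by an amount in $[s,t]$. Otherwise they differ by an amount in $[s'-t,\,t'+t]$. ∎

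**Lemma 5 (padding).** Let $p=a/n$. Let $\mathcal F$ be a $[1,\infty]$-separated family on $X$, where $|X|\le n$. Suppose that each member leaves at most $k$ coordinates free. Then
$$\nu(a,b,k)\ge\binom na\sum_{C\in\mathcal F}\mu(C)\,\frac{P_{n-\ell(C)}(a-w(C))}{\beta_n}.$$

*Proof.* Add an ordered list of $n+k-|X|$ new coordinates. For each $C\in\mathcal F$, fix the first $n-\ell(C)$ of them in every way that brings the total weight to $a$. There are enough new coordinates because $|X|-\ell(C)\le k$. All resulting cubes have length $n$ and weight $a$.

Suppose that extensions of $C$ and $C'$ intersect. Then $\ell(C)=\ell(C')$, so the two extensions fix the same new coordinates, and fix them to the same values. Hence $w(C)=w(C')$. This forces $C=C'$, and the extensions coincide.

So the extensions are pairwise disjoint. Their total measure is $\sum_C\mu(C)P_{n-\ell(C)}(a-w(C))$. Since $a$ is the mode of $P_n$, each has measure $p^a(1-p)^b=\beta_n/\binom na$. ∎

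Note that $a-w(C)$ differs from the mean $p(n-\ell(C))$ by exactly $|d(C)|$.

## 3. The circular construction on blocks

**Lemma 6.** There is an absolute integer $K\ge1$ such that, for every integer $s\ge1$, there is an $[s,Ks]$-separated family of cubes of equal length, with mass at least $6/5$ and cost at most $Ks^2$.

*Proof.* Take three blocks of equal size, each of cost $\sigma^2\in[K_0^2s^2,2K_0^2s^2]$. Call an assignment $x$ to a block *high* (H) if $s\le d(x)\le4\sigma$, and *low* (L) if $-4\sigma\le d(x)\le-s$. By (B3), if $K_0$ is a large absolute constant, each of these events has probability at least $0.49$.

On a circle of three points with density $2$, the intervals $[A,f_2(A)]$ of [6] with $|A|=1$ are $10*$, $*10$ and $0{*}1$. We lift them to blocks and add two further patterns:
$$\mathrm{HL}*,\qquad *\mathrm{HL},\qquad \mathrm L{*}\mathrm H,\qquad \mathrm{LL}*,\qquad \mathrm{HH}*.$$
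For each pattern, take all cubes that leave the starred block free and fix the other two blocks completely, to assignments of the indicated kinds. The total mass is at least $5\cdot0.49^2>6/5$.

Two distinct cubes can intersect only if their patterns are $\mathrm{LL}*$ and $\mathrm L{*}\mathrm H$, or $\mathrm{HH}*$ and $*\mathrm{HL}$. In either case they agree on the block that both fix. Of the other two fixed blocks, one is high and one is low. So the weights differ by an amount in $[2s,8\sigma]$. Any integer $K\ge\max(12K_0,6K_0^2)$ works. ∎

Put $\gamma=\ln(6/5)/\ln(K+1)\in(0,1)$. For an integer $h\ge1$ and a real number $Q\ge h$, let
$$W=\mathbb Z\cap\bigcup_{j\in\mathbb Z}[jQ,\,jQ+h).$$
Each of these disjoint *windows* contains exactly $h$ integers. The set $W$ has density $h/Q$. The next lemma moves a given weight into $W$ with a probability that is larger by a power of $Q/h$.

**Lemma 7 (rounding).** There are a set $Y$ of cost at most $3Q^2$ and an integer $\ell_0$ with the following property. For each $y\in\mathbb Z$ there is a family $\mathcal S_y$ of pairwise disjoint cubes on $Y$ such that:

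* each $C\in\mathcal S_y$ has length $\ell_0$ and satisfies $y+w(C)\in W$;
* the mass of $\mathcal S_y$ is at least $\eta:=c\,(h/Q)^{1-\gamma}$;
* $\mathcal S_y$ depends on $y$ only through the set $W-y$.

*Proof.* Put $s_i=h(K+1)^i$, and let $r\ge0$ be maximal with $s_r\le Q$. Let $\mathcal F$ be the product of the families of Lemma 6 for $s_0,\dots,s_{r-1}$, taken to be trivial if $r=0$. By Lemma 4 and induction, $\mathcal F$ is $[h,s_r-h]$-separated. Its members have equal length. Its cost is at most $K\sum_{i<r}s_i^2\le Q^2$, and its mass is at least $(6/5)^r\ge\frac56(Q/h)^\gamma$.

Add a block with cost in $[Q^2,2Q^2]$. Let $\mathcal S_y$ consist of all cubes $C\times\{x\}$, where $C\in\mathcal F$, $x$ is an assignment to the new block, and $y+w(C)+w(x)\in W$.

Every real interval of length $2Q$ contains a whole window. By (B2), for each $C$ the permitted assignments $x$ therefore have measure at least $ch/Q$. This gives the bound on the mass.

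Two distinct intersecting members of $\mathcal S_y$ would have the same $x$, so their weights would differ by an amount in $[h,Q-h]$. This is impossible, because two elements of $W$ differ by less than $h$ or by more than $Q-h$. ∎

## 4. Choosing a gap among many blocks

A hypergraph is *linear* if any two edges share at most one vertex.

**Lemma 8 (nibble).** Let $R\ge2$, $0<\varepsilon\le1/20$ and
$$D\ge D_*:=(4R/\varepsilon)^8(2/\varepsilon)^{2R}.$$
Let $H$ be a finite linear $R$-uniform hypergraph with maximum degree at most $D$. Give its edges nonnegative values with total $\omega(H)$. Then $H$ has a matching of value at least $(1-\varepsilon)\,\omega(H)/D$.

*Proof.* Put $\theta=\varepsilon/(4R)$. We first describe one round, assuming only that $D\ge\theta^{-8}$.

Select each edge independently with probability $\theta/D$. Put into the matching the selected edges that meet no other selected edge. Their expected value is at least
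$$\theta(1-R\theta)\,\omega(H)/D.\tag{2}$$

Independently, discard each vertex $u$ with probability $1-(1-\theta/D)^{D-\deg u}$. A vertex *survives* if it is not discarded and lies in no selected edge. Put $\zeta=(1-\theta/D)^D\ge1-\theta$, and note that $\zeta^R\ge3/4$.

A set $S$ of at most $2R$ vertices survives with probability $\zeta^{|S|}(1-\theta/D)^{-\kappa}$, where $\kappa=\sum_e\max(|e\cap S|-1,0)$. Linearity gives $\kappa\le\binom{|S|}2\le2R^2$. Hence
$$\zeta^{|S|}\le\Pr(S\text{ survives})\le\zeta^{|S|}+R/D.\tag{3}$$

Let $Z_u$ count the edges $e\ni u$ for which $e\setminus\{u\}$ survives. The sets $e\setminus\{u\}$ are pairwise disjoint, so (3) gives
$$\mathbb EZ_u\le\zeta^{R-1}D+R,\qquad \operatorname{Var}Z_u\le D+D^2\cdot R/D\le2RD.$$
Put $D'=(1+\theta^2)\zeta^{R-1}D$. Then $D'-\mathbb EZ_u\ge\theta^2D/2$, so Chebyshev's inequality gives $\Pr(Z_u>D')\le8R\theta^4$.

Let $H'$ consist of the edges all of whose vertices $u$ survive and satisfy $Z_u\le D'$. It has maximum degree at most $D'$, and its edges avoid all selected edges. Each edge of $H$ lies in $H'$ with probability at least $\zeta^R-8R^2\theta^4\ge(1-\theta^2)\zeta^R$. Therefore
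$$\mathbb E\,\omega(H')/D'\ge(1-\theta-2\theta^2)\,\omega(H)/D.\tag{4}$$

Now perform $T=\lceil\theta^{-1}\ln(2/\varepsilon)\rceil$ rounds, replacing $(H,D)$ by $(H',D')$ each time. Since $D'\ge e^{-2R\theta}D$, every round starts with a degree bound of at least $D_*(\varepsilon/2)^{2R}=\theta^{-8}$, as required. By (2) and (4), the expected value of the final matching is at least $\omega(H)/D$ times
$$\theta(1-R\theta)\sum_{i<T}(1-\theta-2\theta^2)^i\ge\frac{(1-R\theta)(1-\varepsilon/2)}{1+2\theta}\ge1-\varepsilon.\qquad∎$$

**Definition.** An *$[s,t]$-scheme* on $X$ with *gain* $G>0$ consists of the following.

1. A partition of $\{0,1\}^X$ into cubes of positive length, called *cells*, each labelled by a letter of a finite alphabet $\Sigma$. Write $\mu(u)$ for the total measure of the cells labelled $u$.
2. A simple graph on $\Sigma$ such that any two cells with adjacent labels have equal length, and have weights differing by an amount in $[s,t]$.
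3. A random clique $\tau$ of this graph, possibly empty, with $\Pr(u\in\tau)\ge G\mu(u)$ for all $u\in\Sigma$.

**Lemma 9 (gap lemma).** Suppose that $X$ has an $[s,t]$-scheme with gain $G$ and $R\ge2$ letters. Let $0<\varepsilon\le1/20$. Then, for some $N\le(R/\varepsilon)^{O(R)}$, there is an $[s,t]$-separated family on $N$ disjoint copies of $X$ with mass at least $(1-5\varepsilon)G$. Each member leaves one copy entirely free and is a cell on every other copy. In particular, each point is covered at most $N$ times.

*Proof.* With probability $\varepsilon$, replace $\tau$ by a uniformly random singleton. Then
$$\rho(u):=\Pr(u\in\tau)\ge\max\{\varepsilon/R,\ G'\mu(u)\},\qquad\text{where } G'=(1-\varepsilon)G.$$
Summing over $u$ shows that $G'\le R$. Put
$$\xi=\prod_u\rho(u)\ge(\varepsilon/R)^R,\qquad N=\lceil R(R/\varepsilon)^RD_*\rceil,\qquad D_0=N\xi/G'\ge D_*.$$

Give $\Sigma^N$ the product measure. A *line* $\Lambda$ in direction $i$ is obtained by fixing all letters except the $i$-th. Let $\Lambda[u]$ be its word whose $i$-th letter is $u$. The measures of all lines sum to $N$.

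For each word $x\in\Sigma^N$, take an independent copy $\tau(x)$ of $\tau$. Call $\Lambda$ *admissible* if $u\in\tau(\Lambda[u])$ for every $u$. This has probability $\xi$. Form a hypergraph on $\Sigma^N\times\Sigma$ with the edge $\{(\Lambda[u],u):u\in\Sigma\}$ for each admissible line $\Lambda$. The value of this edge is the measure of $\Lambda$. The hypergraph is $R$-uniform, and it is linear because distinct lines share at most one word.

Choose a line $\Lambda$ in direction $i$ according to its measure, and condition on its admissibility. Its fixed letters are still independent with law $\mu$. Another edge through $(\Lambda[u],u)$ arises in a direction $j\neq i$ exactly when the $j$-th letter is $u$ and the admissibility conditions hold at $R-1$ further words. These words lie outside $\Lambda$ and are distinct for distinct $j$. So the degree of $(\Lambda[u],u)$ has law
$$1+\operatorname{Bin}\big(N-1,\ \xi\mu(u)/\rho(u)\big).$$
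The binomial has mean at most $D_0$. By Chebyshev's inequality, the degree exceeds $D:=(1+2\varepsilon)D_0$ with probability at most $1/(\varepsilon^2D_0)\le\varepsilon/R$.

Delete every edge containing a vertex of degree greater than $D$. For some choice of the cliques $\tau(x)$, the remaining value is at least $(1-\varepsilon)N\xi$. Lemma 8 then gives a matching of value at least
$$(1-\varepsilon)^2N\xi/D=\frac{(1-\varepsilon)^3}{1+2\varepsilon}\,G\ge(1-5\varepsilon)G.$$

Suppose that two lines of the matching, in directions $i\ne j$, meet in a word $x$. Their edges contain $(x,x_i)$ and $(x,x_j)$ respectively, so $x_i\neq x_j$. Both letters belong to $\tau(x)$, so they are adjacent.

Replace each line of the matching, say in direction $i$, by all cubes that leave copy $i$ free and on every other copy are a cell with the prescribed label. These cubes have total measure equal to that of the line.

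A common point of two distinct cubes of this family determines cells $C_1,\dots,C_N$. One cube consists of all these cells except $C_i$, and the other of all except $C_j$, for some $i\ne j$. By the previous paragraph, $C_i$ and $C_j$ have adjacent labels. So the family is $[s,t]$-separated. ∎

## 5. Doubling with a summable loss

We first show that almost all of a binomial distribution can be paired off at a prescribed distance.

**Lemma 10.** Let $q\ge1$ be an integer, let $0<\varepsilon\le1/20$, and suppose that $vm\ge q^2\ln(1/\varepsilon)$. Then there are numbers $f_y\ge0$, for $y\in\mathbb Z$, with
$$f_{y-q}+f_y\le P_m(y)\qquad\text{and}\qquad\sum_yf_y\ge(1-\varepsilon)/2.$$

*Proof.* Fix $r\in\{0,\dots,q-1\}$. The sequence $a_i=P_m(r+iq)$, $i\in\mathbb Z$, is unimodal and finitely supported. Let $i_0$ be a mode, and put $\Delta_r=\sum_i(-1)^ia_i$. Define
$$e_i=a_i-a_{i-1}+a_{i-2}-\cdots\quad(i<i_0),\qquad e_i=a_{i+1}-a_{i+2}+\cdots\quad(i\ge i_0).$$
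These numbers are nonnegative, and $e_{i-1}+e_i=a_i$ for $i\ne i_0$. Also $a_{i_0}-e_{i_0-1}-e_{i_0}=\pm\Delta_r$. If this last quantity is negative, decrease $e_{i_0-1}$ and $e_{i_0}$ by a total of $|\Delta_r|$, keeping them nonnegative. In either case,
$$e_{i-1}+e_i\le a_i\ \text{ for all } i,\qquad 2\sum_i e_i=\sum_i a_i-|\Delta_r|.$$
Set $f_{r+iq}=e_i$. It remains to show that $\sum_r|\Delta_r|\le\varepsilon$.

The characteristic function $\phi$ of $P_m$ satisfies
$$|\phi(t)|=(1-4v\sin^2(t/2))^{m/2}\le e^{-2vmt^2/\pi^2}\qquad(|t|\le\pi).$$
Fourier inversion modulo $2q$ gives $\Delta_r=q^{-1}\sum_l\phi(\pi l/q)\,e^{-\mathrm i\pi lr/q}$, where $l$ runs over the odd integers in $(-q,q]$. Hence $\sum_r|\Delta_r|\le2\sum_{l\ge1}\varepsilon^{2l^2}\le\varepsilon$. ∎

The point of the next lemma is that the number of letters is polynomially smaller than $1/\varepsilon$.

**Lemma 11.** Let $q\ge1$ be an integer, let $0<\varepsilon\le1/20$, and put $L=\ln(1/\varepsilon)$. There is a $[q,(1+\varepsilon)q]$-scheme on a set of cost $O(Lq^2)$, with gain at least $2(1-4\varepsilon)$ and with $O(\varepsilon^{-1+\gamma/4})$ letters.

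*Proof.* Put
$$h=1+\lfloor\varepsilon q/2\rfloor,\qquad q'=q+h-1,\qquad z=q'/h,\qquad g=\lfloor\sqrt z\rfloor,\qquad Q=q'/g.$$
Then $q'\le2q$, $1\le z\le3/\varepsilon$ and $\sqrt z\le Q/h\le2\sqrt z$. Apply Lemma 7 with these $h$ and $Q$, and put
$$T=\lceil L/\eta\rceil=O\big(Lz^{(1-\gamma)/2}\big).$$

Let $X$ be the disjoint union of a set $X_0$ with cost in $[Lq'^2,2Lq'^2]$ and copies $Y_1,\dots,Y_T$ of $Y$. Its cost $\sigma^2$ satisfies
$$1\le\sigma^2\le2Lq'^2+3TQ^2=O(LzQ^2)=O(Lq^2).\tag{5}$$

*The cells.* First fix all coordinates of $X_0$, in every possible way. Then perform stages $t=1,\dots,T$. At stage $t$, an unfinished cube of current weight $y$ is subdivided on $Y_t$ into the members of $\mathcal S_y$ and the single points that they do not cover. The former pieces are *finished at time $t$*, and the latter remain unfinished. The finished pieces, together with the pieces left after stage $T$, are the cells.

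All cells finished at time $t$ have length $|X_0|+(t-1)|Y|+\ell_0$, and their weights lie in $W$. Such a cell has *type* $(t,j)$ if its weight lies in $[jQ,jQ+h)$.

Join $(t,j)$ to $(t,j+g)$. The two windows are translates of each other by the integer $gQ=q'$. So cells of joined types have equal length, and their weights differ by an amount in
$$[q'-(h-1),\,q'+(h-1)]\subseteq[q,(1+\varepsilon)q].$$

*Pairing the types.* For $y\in\mathbb Z$, let $\kappa_y(t,j)$ be the probability that the stages end in type $(t,j)$ when started with weight $y$. Each stage finishes with conditional probability at least $\eta$, so
$$\sum_{t,j}\kappa_y(t,j)\ge1-(1-\eta)^T\ge1-\varepsilon.$$
Since $W+q'=W$, we have $\mathcal S_{y+q'}=\mathcal S_y$ for all $y$. Consequently $\kappa_{y+q'}(t,j+g)=\kappa_y(t,j)$.

Take $f_y$ from Lemma 10, with $m=|X_0|$ and distance $q'$. Give the edge from $(t,j)$ to $(t,j+g)$ the value $\sum_yf_y\kappa_y(t,j)$. The two edges at $(t,j)$ have total value
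$$\sum_y(f_y+f_{y-q'})\,\kappa_y(t,j),$$
which is at most the measure of type $(t,j)$. All edges together have value at least $(1-\varepsilon)^2/2\ge1/2-\varepsilon$.

*The alphabet.* Call a type *typical* if it contains a cell with $|d(C)|\le2L\sigma$. The inequality $e^u\le1+u+u^2$ for $|u|\le1$ gives $\mathbb Ee^{\pm d(x)/\sigma}\le e$. By (1) with $M=1$, the atypical types have total measure at most $2e\cdot e^{-2L}\le\varepsilon$.

For fixed $t$, the windows of the typical types all meet one interval of length $4L\sigma$. By (5), the number of typical types is therefore
$$O\big(T(1+L\sigma/Q)\big)=O\big(L^{5/2}z^{1-\gamma/2}\big)=O\big(\varepsilon^{-1+\gamma/4}\big).$$

Use the typical types as letters. Give all remaining cells one additional letter, which is isolated in the graph. The edges between typical types have total value $\Phi$, where $1/2-2\varepsilon\le\Phi\le1/2$.

*The random clique.* Put $G=1/(1-\Phi)\ge2(1-4\varepsilon)$. Let $\tau$ be a given edge with probability $G$ times its value. Let $\tau=\{u\}$ with probability $G(\mu(u)-\Phi_u)$, where $\Phi_u\le\mu(u)$ is the total value of the edges at $u$. These probabilities sum to $G(\Phi+1-2\Phi)=1$, and $\Pr(u\in\tau)=G\mu(u)$. ∎

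Put $\alpha=1-\gamma/8<1$. For the scheme of Lemma 11 we have $R\ln(R/\varepsilon)=O(\varepsilon^{-\alpha})$. Lemma 9 therefore gives the following.

**Corollary 12 (doubling).** There is an absolute constant $K_1$ such that, for every integer $q\ge1$ and every $0<\varepsilon\le1/20$, there is a $[q,(1+\varepsilon)q]$-separated family with mass at least $2(1-9\varepsilon)$ and cost at most $q^2\exp(K_1\varepsilon^{-\alpha})$.

**Proposition 13.** For every $0<\delta\le1/2$ there is a constant $K(\delta)\ge1$ with the following property. For every integer $r\ge0$ there are an integer $q\in[2^r,2^{r+1}]$ and a $[1,q-1]$-separated family with mass at least $(1-\delta)q$ and cost at most $K(\delta)4^r$.

*Proof.* Fix $\lambda$ with $1<\lambda<1/\alpha$. Put $\varepsilon_j=\varepsilon_1j^{-\lambda}$, where $\varepsilon_1$ is chosen so that $\sum_{j\ge1}\varepsilon_j=\delta/10$.

Let $q_0=1$. For $0\le i<r$, take the family of Corollary 12 with parameters $q_i$ and $\varepsilon_{r-i}$, and put
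$$q_{i+1}=q_i+\lfloor(1+\varepsilon_{r-i})q_i\rfloor.$$
Then $2^i\le q_i\le2^ie^{\delta/20}\le2^{i+1}$. Weights are integers, so Lemma 4 shows inductively that the product of the first $i$ families is $[1,q_i-1]$-separated.

Take the product of all $r$ families, and let $q=q_r$. Its mass is at least
$$q\prod_{j\le r}\frac{1-9\varepsilon_j}{1+\varepsilon_j/2}\ge(1-\delta)q.$$
Its cost is at most
$$4^{r+1}\sum_{j\ge1}4^{-j}\exp\big(K_1\varepsilon_1^{-\alpha}j^{\alpha\lambda}\big).$$
The series converges because $\alpha\lambda<1$, and its sum depends only on $\delta$. ∎

## 6. Proofs of the theorems

Let $p=a/n$, so that $v=ab/n^2$, and put $k'=\min(k,n)$. Take $j$ to be a mode of $P_k$ in the definition of $U$. Since $\beta_{n+k}\le\min(\beta_n,\beta_k)$, we get
$$\nu(a,b,k)\le U(a,b,k)\le\binom na\frac{P_{n+k}(a+j)}{\beta_n\beta_k}\le\binom na\frac1{\beta_{k'}}.\tag{6}$$

**Proof of Theorem 2.** By (6) and (B1), it suffices to prove
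$$\nu(a,b,k)\ge c\binom na\sqrt{1+vk'}.\tag{7}$$
If $vk'<100K(1/2)$, this follows from the trivial bound $\nu(a,b,k)\ge\binom na$.

Otherwise, let $r\ge0$ be maximal with $K(1/2)\,4^r\le vk'/100$. Take $q$ and $\mathcal F$ from Proposition 13 with $\delta=1/2$. The ground set $X$ has at most $k'/100$ elements. The mass $M$ of $\mathcal F$ satisfies $M\ge q/2\ge c\sqrt{vk'}$. Each point is covered at most $q\le2M$ times, so (1) gives
$$\sum_{C\in\mathcal F}\mu(C)\,d(C)^2\le2Mv|X|\le Mvn/50.$$

Thus the cubes with $|d(C)|\le\frac12\sqrt{vn}$ have mass at least $M/2$. For each of them $v(n-\ell(C))\ge vn/4\ge1$, so (B2) and (B1) give
$$P_{n-\ell(C)}(a-w(C))\ge c\beta_n.$$
Lemma 5 now yields (7). ∎

**Proof of Theorem 1.** The upper bound is Tuza's: disjoint cubes of measure $p^a(1-p)^b$ have total measure at most $1$. For the lower bound, (7) with $k=n$ and (B1) give
$$m(a,b)\ge\nu(a,b,n)\ge c\binom na\frac1{\beta_n}=c\,\frac{n^n}{a^ab^b}.\qquad∎$$

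**Proof of Theorem 3.** The case $k=0$ is trivial, so let $k\ge1$. Fix $0<\delta\le1/20$, and let $V$ be sufficiently large in terms of $\delta$. We define a family $\mathcal F_1$ and integers $q,m$ as follows.

* If $vk\le V$, let $\mathcal F_1$ be the trivial family, and put $q=1$ and $m=k$.
* If $vk>V$, let $r$ be maximal with $K(\delta)4^r\le\delta vk$. Take $q$ and $\mathcal F_1$ from Proposition 13, and put $m=\lfloor(1-\delta)k\rfloor$.

In both cases $\mathcal F_1$ is $[1,q-1]$-separated, has mass at least $(1-\delta)q$, and uses at most $k-m$ coordinates. Moreover $q=\Theta_\delta(\sqrt{1+vk})$. By (B3) and the choice of $V$, we also have $\beta_m\le(1+\delta)\beta_k$.

Put $h=1+\lfloor\delta q\rfloor$ and $g=1+\lceil(q-1)/h\rceil$. Then
$$(g-1)h+1\ge q\qquad\text{and}\qquad gh\le(1+2\delta)q.$$
Partition $\{0,1\}^m$ into points, and label a point $j$ if its weight lies in $[jh,(j+1)h)$. Each label has measure at most $h\beta_m$.

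By (B1), $q\beta_m$ is bounded below in terms of $\delta$. So Chebyshev's inequality lets us keep $O_\delta(1)$ labels and merge the others into one letter $*$ with $\mu(*)\le\delta q\beta_m$. Join distinct kept labels that are congruent modulo $g$. Points with adjacent labels have weights differing by at least $q$. Put
$$G=\frac1{gh\beta_m+\mu(*)}\ge\frac1{(1+3\delta)q\beta_m}.$$
Let $\tau$ be each of the $g$ residue classes of kept labels with probability $Gh\beta_m$, and let $\tau=\{*\}$ with probability $G\mu(*)$. This is a $[q,\infty]$-scheme with gain $G$.

Lemma 9 with $\varepsilon=\delta$ gives a $[q,\infty]$-separated family $\mathcal F_2$ on $N=O_\delta(1)$ blocks. Each of its members has exactly $m$ free coordinates. The product $\mathcal F$ of $\mathcal F_1$ and $\mathcal F_2$ has the following properties.

* It is $[1,\infty]$-separated, by Lemma 4.
* Its ground set has size $O_\delta(k)=o(n)$, and each member has at most $k$ free coordinates.
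* Its mass is at least $(1-\delta)(1-5\delta)qG\ge(1-10\delta)/\beta_k$.
* It covers each point at most $qN=O_\delta(1/\beta_k)$ times.

By (1), $\sum_C\mu(C)d(C)^2=O_\delta(vk/\beta_k)$. Hence the cubes with $|d(C)|>(k/n)^{1/4}\sqrt{vn}$ have mass $o(1/\beta_k)$.

We have $vn\ge\min(a,b)/2\to\infty$. So (B3) gives $P_{n-\ell(C)}(a-w(C))=(1+o(1))\beta_n$, uniformly over the remaining cubes. Lemma 5 and (6) now give
$$\nu(a,b,k)\ge(1-10\delta-o(1))\binom na\frac1{\beta_k}\ge(1-10\delta-o(1))\,U(a,b,k).$$
Since $\delta$ was arbitrary, the theorem follows. ∎
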